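\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{0.\arabic{MainTheorem}}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Rat}{\operatorname{Rat}}

\begin{document}

\title[Dirichlet's unit theorem via heights of points]
{Dirichlet's unit theorem for numerically trivial arithmetic divisors via heights of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

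\begin{abstract}
Moriwaki proved that a pseudo-effective arithmetic $\RR$-Cartier divisor which is numerically trivial on the generic fiber is $\RR$-linearly equivalent to an effective one. We derive this theorem from three short propositions on heights of algebraic points, without the arithmetic Hodge index theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix a normal projective arithmetic variety $X$ of dimension $d\geq 1$ with smooth generic fiber, and an arithmetic $\RR$-Cartier divisor $\ol D=(D,g)$ of $C^0$-type on it. In \cite{Mo}, Moriwaki asked whether a pseudo-effective $\ol D$ can always be made effective by adding the divisor $\widehat{(\varphi)}$ of some $\varphi\in\Rat(X)^\times_\RR:=\Rat(X)^\times\otimes_\ZZ\RR$. For $d=1$ and $D=0$, this amounts to the existence part of Dirichlet's unit theorem. Chen and Moriwaki \cite{CM} later showed that the answer is negative in general. The main theorem of \cite{Mo} is the following positive result.

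\begin{MainTheorem}[{\cite[Theorem 0.1]{Mo}}]\label{thm:main}
Suppose that $D$ is numerically trivial on $X_\QQ$ and that $\ol D$ is pseudo-effective. Then $\ol D+\widehat{(\varphi)}\geq 0$ for some $\varphi\in\Rat(X)^\times_\RR$.
\end{MainTheorem}

The original proof, which is the only one known to us, first makes $X$ regular by de Jong's alterations. Its main tool is the arithmetic Hodge index theorem for $\RR$-divisors, including the case of equality. This rests on the Faltings--Hriljac formula, the arithmetic Bertini theorem and the Lefschetz theorem on fundamental groups. The remaining vertical divisor is handled by Zariski's lemma at the finite places and by a Gromov-type inequality at the infinite ones.

The proof given here needs none of these tools. It uses no intersection numbers on $X$ other than heights of points, and no currents or elliptic equations. We establish the two assertions below, which together give Theorem~\ref{thm:main}.

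\begin{MainTheorem}\label{thm:height}
Suppose that $D$ is numerically trivial on $X_\QQ$, and let $\mu$ be the infimum of the height $h_{\ol D}$ over all algebraic points of $X_\QQ$.
\begin{enumerate}
\item If $\ol D$ is pseudo-effective, then $\mu\geq 0$.
\item If $\mu>-\infty$, then $\ol D+\widehat{(\varphi)}\geq(0,2\mu)$ for some $\varphi\in\Rat(X)^\times_\RR$.
\end{enumerate}
\end{MainTheorem}

There are three steps. Assertion (1) is the product formula, applied to a leading Taylor coefficient of a small section (Proposition~\ref{prop:nonneg}). Next, $h_{\ol D}$ comes, up to a bounded error, from an additive function on the Albanese variety. An additive function that is bounded below is zero, and this reduces (2) to a vertical $D$ (Proposition~\ref{prop:principal}). Finally, Riemann--Roch on a curve gives points that nearly minimize all the local Green functions of a vertical divisor at once (Proposition~\ref{prop:vertical}). As in \cite{Mo}, we use the definiteness of the N\'eron--Tate pairing, the finiteness of the class group and the classical unit theorem.

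Each step has antecedents. Proposition~\ref{prop:nonneg} can also be deduced from a result of Ikoma \cite[Corollary 5.5]{Ik}: a pseudo-effective divisor has non-negative height wherever its arithmetic asymptotic multiplicity vanishes. Our direct argument with a leading coefficient is a standard device of transcendence theory; see \cite{Yu,Ba} for its use in Arakelov geometry. Proposition~\ref{prop:principal} is a one-sided version, with real coefficients, of the classical fact that a divisor class of bounded height is torsion \cite[\S3.11]{Se}. Proposition~\ref{prop:vertical} is a weak relative of the approximation theorems of Rumely \cite{Ru} and Moret-Bailly \cite{MB}, and the idea of approximating sections on a curve is taken from \cite{MB}. Our task is easier than theirs because a bounded number of zeros may be left uncontrolled. None of these results is assumed below.

\subsection*{Conventions and terminology}\mbox{}

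\smallskip\noindent\textbf{1.}
We write $H^0(X,\OO_X)=O_K$, where $K$ is a number field, and $\pi:X\to\Spec(O_K)$ for the structure morphism. Then $V:=X_\QQ\otimes_K\ol K$ is a smooth connected projective variety of dimension $n:=d-1$. Number fields $L$ are taken between $K$ and $\ol K$, and $X(L)\subseteq V(\ol K)$ is the set of points defined over $L$.

\smallskip\noindent\textbf{2.}
The letter $p$ denotes a prime number or $\infty$. The field $\CC_p$ is the completed algebraic closure of $\QQ_p$ with its usual absolute value, so $\CC_\infty=\CC$. The space $X(\CC_p)$ is the disjoint union of the sets $X_\tau$ of points lying over the embeddings $\tau:K\to\CC_p$. A point $x\in X(L)$ and an embedding $\sigma:L\to\CC_p$ give a point $x^\sigma\in X(\CC_p)$.

\smallskip\noindent\textbf{3.}
An \emph{arithmetic divisor} always means an arithmetic $\RR$-Cartier divisor of $C^0$-type. It consists of $D=\sum a_iD_i\in\Div(X)\otimes\RR$ and a conjugation-invariant function $g$ on $(X\setminus\Supp D)(\CC)$ such that $g+\sum a_i\log|f_i|^2$ extends continuously wherever the $f_i$ are local equations of the $D_i$. The support and the effectivity of $D$ refer to its Weil divisor. We write $(D,g)\geq0$ if $D\geq0$ and $g\geq0$. For $\varphi\in\Rat(X)^\times_\RR$ we put $\widehat{(\varphi)}=((\varphi),-\log|\varphi|^2)$.

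\smallskip\noindent\textbf{4.}
An arithmetic divisor is \emph{big} if its arithmetic volume is positive, and \emph{pseudo-effective} if its sum with every big one is big. We use bigness only in the following ways. If $\ol A$ is big, then so is $\frac1k\ol A$ for every integer $k\geq1$, and $m\ol A+\widehat{(\phi)}\geq0$ for some integer $m\geq1$ and some $\phi\in\Rat(X)^\times$. Moreover, there is a big $\ol A$ such that $A$ is Cartier and very ample on $V$, for instance a multiple of an ample arithmetic Cartier divisor.

\smallskip\noindent\textbf{5.}
For an abelian group $G$, each element of $G\otimes\RR$ has an expression $\sum a_ie_i$ with $e_i\in G$ and with the $a_i$ linearly independent over $\QQ$: take a basis of the subgroup of $\RR$ generated by the coefficients of any expression. We call such an expression \emph{reduced}. If the linear extension of a homomorphism $G\to\ZZ$ kills the element, then it kills every $e_i$.

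\section{Preliminaries}

We recall the definition of heights and state the textbook results to be used.

\subsection{Local Green functions and heights}

Let $\ol D=(D,g)$ be an arithmetic divisor and let $y\in X(\CC_p)$ lie outside $\Supp D$. For $p=\infty$ we put $g_{\ol D}(y)=g(y)/2$. For finite $p$, the point $y$ extends to the valuation ring of $\CC_p$ and so has a reduction $\tilde y\in X$. If $D$ is Cartier with local equation $f$ at $\tilde y$, we put
\[
g_{\ol D}(y)=-\log|f(y)|.
\]
This is a homomorphism on the group of Cartier divisors whose support misses $y$, and we extend it $\RR$-linearly. The extension covers every $D$ with $y\notin\Supp D$, since $\Supp D=\bigcup\Supp D_i$ for a reduced expression $D=\sum a_iD_i$.

For every $p$, the function $g_{\ol D}$ is continuous outside $\Supp D$. For finite $p$, it vanishes at $y$ if $\tilde y\notin\Supp D$. For $x\in X(L)$, the value $g_{\ol D}(x^\sigma)$ depends only on the place of $L$ induced by $\sigma$.

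\begin{Lemma}\label{lem:eff}
If $D\geq0$ and $p$ is finite, then $g_{\ol D}\geq0$ on $(X\setminus\Supp D)(\CC_p)$.
\end{Lemma}

\begin{proof}
Take a reduced expression $D=\sum a_iD_i$. The cone $\{(b_i)\mid\sum b_iD_i\geq0\}$ is defined by finitely many linear inequalities with integer coefficients, so it is generated by integer vectors. We may therefore assume that $D$ is Cartier. By normality its local equation $f$ is regular at $\tilde y$, whence $|f(y)|\leq1$.
\end{proof}

The height of a point $x\in X(L)$ outside $\Supp D$ is the finite sum
\[
h_{\ol D}(x)=\frac1{[L:\QQ]}\sum_{p\leq\infty}\ \sum_{\sigma:L\to\CC_p}g_{\ol D}(x^\sigma).
\]
It does not depend on $L$. It vanishes for $\ol D=\widehat{(\varphi)}$, by the product formula applied to the factors of a reduced expression of $\varphi$. Hence, by moving $D$, it extends to all of $V(\ol K)$, and $h_{\ol D+\widehat{(\varphi)}}=h_{\ol D}$ for every $\varphi\in\Rat(X)^\times_\RR$. If $D=\sum a_iD_i$, then $h_{\ol D}=\sum a_ih_{D_i}+O(1)$, where $h_{D_i}$ is a Weil height of $D_i$ on $V$ (see \cite[Chapter 2]{BG}).

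\subsection{Classical facts}

The first two facts hold over $\CC_p$ for every $p\leq\infty$. For finite $p$, see \cite[\S\S5.1--5.2]{BGR}.

\smallskip\noindent\textbf{(F1)} \emph{Cauchy's inequality.}
Let $U$ be affine, let $t:U\to\mathbb A^n_{\CC_p}$ be \'etale, and let $\Omega\subseteq U(\CC_p)$ be a neighborhood of a point $y$. There is $r>0$ such that the Taylor expansion $\sum c_\beta(t-t(y))^\beta$ of every $s\in\OO(U)$ satisfies $|c_\beta|\,r^{|\beta|}\leq\sup_\Omega|s|$. One takes for $r$ the radius of a closed polydisc on which $t$ has an analytic inverse with values in $\Omega$.

\smallskip\noindent\textbf{(F2)} \emph{Continuity of zeros.}
Let $s_0$ be a non-zero global section of a line bundle on a smooth connected projective curve over $\CC_p$. Suppose that it vanishes to order at least $m$ at $z$, and let $\Omega$ be a neighborhood of $z$. Then every global section close enough to $s_0$ has at least $m$ zeros in $\Omega$, counted with multiplicity. This is Rouch\'e's theorem in a coordinate disc, or Weierstrass preparation if $p$ is finite.

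\smallskip
The other two facts concern the Albanese morphism $\alpha:V\to B$ attached to a base point. Fix a symmetric ample divisor $\Theta$ on $B$, and let $\mathrm{t}_u$ be the translation by $u$.

\smallskip\noindent\textbf{(F3)} \emph{The Albanese variety} (\cite{La}, \cite[\S9.6]{Kl}).
There is $q\geq 1$ such that every point of $B(\ol K)$ is a sum of $q$ points of $\alpha(V(\ol K))$. The map
\[
\Phi:B(\ol K)\to\Pic(V),\qquad u\mapsto\alpha^*(\mathrm{t}_u^*\Theta-\Theta),
\]
is a homomorphism with image $\Pic^0(V)$. Every numerically trivial class has a positive multiple in $\Pic^0(V)$.

\smallskip\noindent\textbf{(F4)} \emph{The N\'eron--Tate pairing} (\cite[\S B.5]{HS}).
There is a positive definite symmetric bilinear form on $B(\ol K)\otimes\RR$ such that $h_\Theta(z)=\langle z,z\rangle+O(1)$ on $B(\ol K)$.

\section{Heights of numerically trivial divisors}

In this section, $\ol D$ is an arithmetic divisor such that $D$ is numerically trivial on $X_\QQ$, and hence on $V$.

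\subsection{Heights and pseudo-effectivity}

A small section bounds the height from below at the points where it does not vanish. In our situation its order of vanishing is negligible, so the bound extends to all points.

\begin{Proposition}\label{prop:nonneg}
If $\ol D$ is pseudo-effective, then $h_{\ol D}(x)\geq0$ for every $x\in V(\ol K)$.
\end{Proposition}

\begin{proof}
Let $x\in X(L)$. Take a big $\ol A$ with $A$ Cartier and very ample on $V$. As $X$ is projective, we can write $D=\sum a_iD_i$ with $a_i\in\RR$ and with effective Cartier divisors $D_i$. Give these Green functions such that $\ol D_i\geq0$.

Since $X$ is smooth over $\ZZ$ at $x$, there is an affine neighborhood $U\subseteq X$ of $x$ with an \'etale morphism $t:U\to\mathbb A^n_\ZZ$. After shrinking $U$, each $D_i$ has an equation $f_i$ on $U$, and so does $A$. Subtracting the divisor of the latter equation from $\ol A$, we may assume that $A|_U=0$. The divisors underlying
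\[
\ol D'=\ol D-\sum a_i\widehat{(f_i)}\quad\text{and}\quad
\ol D_i'=\ol D_i-\widehat{(f_i)}
\]
also vanish on $U$.

Choose $N\geq1$ such that $x:\OO(U)\to L$ takes values in $O_L[1/N]$. Let $\Sigma$ be the finite set of embeddings $L\to\CC_p$ with $p\mid N$ or $p=\infty$. For any other embedding $\sigma$, the reduction of $x^\sigma$ lies in $U$. Therefore
\begin{equation}\label{eq:height}
[L:\QQ]\,h_{\ol D}(x)=\sum_{\sigma\in\Sigma}g_{\ol D'}(x^\sigma).
\end{equation}
Because $t$ is \'etale, $x$ lifts uniquely to a ring homomorphism
\[
\OO(U)\to O_L[1/N][[T_1,\ldots,T_n]]\quad\text{with}\quad t_j\mapsto t_j(x)+T_j.
\]
Thus all Taylor coefficients at $x$ of all elements of $\OO(U)$ lie in $O_L[1/N]$.

Fix $\epsilon>0$. For each $\sigma\in\Sigma$, choose a neighborhood $\Omega_\sigma\subseteq U(\CC_p)$ of $x^\sigma$ on which $g_{\ol D'}\leq g_{\ol D'}(x^\sigma)+\epsilon$ and on which $g_{\ol A}$ and the $g_{\ol D'_i}$ are bounded. The implied constants below depend only on the choices made so far.

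Let $k$ be a positive integer. As $\ol D+\frac1k\ol A$ is big, there are an integer $m\geq1$ and $\phi\in\Rat(X)^\times$ with $mk\ol D+m\ol A+\widehat{(\phi)}\geq0$. Put
\[
s=\phi\prod f_i^{\lceil mka_i\rceil}\quad\text{and}\quad
\theta_i=\lceil mka_i\rceil-mka_i\in[0,1).
\]
Adding $\sum\theta_i\ol D_i\geq0$ to the last inequality gives
\begin{equation}\label{eq:small}
\ol F:=mk\ol D'+m\ol A+\sum\theta_i\ol D_i'+\widehat{(s)}\geq0.
\end{equation}
On $U$ we have $(s)=F\geq0$, so $s\in\OO(U)$ by normality. Let $\nu$ be the order of vanishing of $s$ at $x$, and let $c\in O_L[1/N]$ be a non-zero Taylor coefficient of total degree $\nu$.

If $n=0$, then $\nu=0$. Otherwise, embed $V$ by $A$. The multiplicity of a prime divisor at a point is at most its degree, and $D$ is numerically trivial, so on $V$ we have
\[
\nu=\operatorname{mult}_xF\leq(F\cdot A^{n-1})
=m(A^n)+\sum\theta_i(D_i\cdot A^{n-1})=O(m).
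\]
By \eqref{eq:small} and Lemma~\ref{lem:eff}, we have $\log|s|\leq mk\,(g_{\ol D'}(x^\sigma)+\epsilon)+O(m)$ on $\Omega_\sigma$. Since $\nu=O(m)$, (F1) yields
\[
\log|\sigma(c)|\leq mk\,(g_{\ol D'}(x^\sigma)+\epsilon)+O(m)\qquad(\sigma\in\Sigma).
\]
For $\sigma\notin\Sigma$ we have $|\sigma(c)|\leq1$. The product formula and \eqref{eq:height} now give
\[
0\leq\frac1{mk}\sum_{\sigma\in\Sigma}\log|\sigma(c)|
\leq[L:\QQ]\,h_{\ol D}(x)+\epsilon\,\#\Sigma+O(1/k).
\]
Let $k\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\subsection{Heights bounded from below}

The next proposition takes over the role of the Hodge index theorem.

\begin{Proposition}\label{prop:principal}
If $h_{\ol D}$ is bounded below on $V(\ol K)$, then $D+(\psi)$ is vertical for some $\psi\in\Rat(X)^\times_\RR$.
\end{Proposition}

\begin{proof}
In a reduced expression $D=\sum a_iD_i$, every $D_i$ is numerically trivial on $V$. By (F3), the class of $D$ in $\Pic(V)\otimes\RR$ is therefore the image under $\Phi\otimes\RR$ of some $u\in B(\ol K)\otimes\RR$.

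For a fixed $v\in B(\ol K)$, (F4) shows that the Weil height of $\mathrm{t}_v^*\Theta-\Theta$ at $z$ is
\[
\langle z+v,z+v\rangle-\langle z,z\rangle+O(1)=2\langle z,v\rangle+O(1).
\]
By linearity and functoriality of Weil heights,
\[
h_{\ol D}(x)=2\langle\alpha(x),u\rangle+O(1)\qquad(x\in V(\ol K)).
\]
So the additive function $\langle\,\cdot\,,u\rangle$ is bounded below on $\alpha(V(\ol K))$. By (F3) it is bounded below on the whole group $B(\ol K)$, and hence it is zero. Thus $\langle u,u\rangle=0$, and $u=0$ by (F4).

Finally, $\Pic(X_\QQ)\to\Pic(V)$ is injective, because $X_\QQ$ is projective and geometrically integral over $K$. It remains injective after tensoring with $\RR$. Hence the class of $D$ in $\Pic(X_\QQ)\otimes\RR$ is zero, which is the assertion.
\end{proof}

\section{The unit theorem for numerically trivial divisors}

It remains to compute the infimum of the height of a vertical divisor.

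\subsection{Points of small height for vertical divisors}

\begin{Proposition}\label{prop:vertical}
Let $\ol E=(E,g)\geq0$ be an arithmetic divisor with $E$ vertical. Assume that $\Supp E$ contains no whole fiber of $\pi$, and that $\min_{X_\tau}g=0$ for every $\tau:K\to\CC$. Then $\inf_{V(\ol K)}h_{\ol E}=0$.
\end{Proposition}

\begin{proof}
Choose an integer $N\geq1$ with $E\leq(N)$, and let $S$ consist of $\infty$ and the primes dividing $N$. For $p\notin S$, the function $g_{\ol E}$ is zero on $X(\CC_p)$. There is a constant $M$ such that $0\leq g_{\ol E}\leq M$ on $X(\CC_p)$ for all $p\in S$. This follows from compactness for $p=\infty$, and from Lemma~\ref{lem:eff} applied to $E$ and $(N)-E$ for finite $p$. In particular, $h_{\ol E}\geq0$. Fix $\epsilon>0$.

\begin{Claim}\label{claim:points}
There is a finite set $\Xi\subseteq V(\ol K)$ such that, for every $p\in S$ and every embedding $\sigma:\ol K\to\CC_p$, some $x\in\Xi$ satisfies $g_{\ol E}(x^\sigma)<\epsilon$.
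\end{Claim}

\begin{proof}
Two embeddings with the same restriction $\tau$ to $K$ differ by an element of $\operatorname{Gal}(\ol K/K)$. So it suffices to find one pair $(x,\sigma)$ for each of the finitely many $\tau$, and to let $\Xi$ be the union of the Galois orbits of these points.

For $p=\infty$, such a pair exists because algebraic points are dense in $X_\tau$. For finite $p$, let $P$ be the prime of $O_K$ induced by $\tau$, and pick a closed point $\xi\in\pi^{-1}(P)\setminus\Supp E$. It lies on a horizontal integral curve: extend $p$ to a system of parameters of $\OO_{X,\xi}$ and take a component of the zero locus of the other parameters. The normalization of this curve is a morphism $x:\Spec(O_L)\to X$ sending some prime $Q$ over $P$ to $\xi$. Extend $\tau$ to an embedding $\sigma$ that induces $Q$. Then $x^\sigma$ reduces to $\xi$, so $g_{\ol E}(x^\sigma)=0$.
\end{proof}

There are a smooth connected projective curve $C$ and a morphism $\iota:C\to V$ whose image contains $\Xi$. For $n\leq1$ this is clear. For $n\geq2$, blow up $\Xi$ and intersect $n-1$ general hyperplane sections of the blow-up. By Bertini's theorem the result is a smooth connected curve, and it meets every exceptional divisor.

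Let $\gamma$ be the genus of $C$. Choose a number field $L$ over which $C$, $\iota$, a point $o\in C$ and a preimage of each point of $\Xi$ are defined, and regard $C$ as a curve over $L$. For $p\in S$ and $\sigma:L\to\CC_p$, consider the open set
\[
\Omega_\sigma=\{z\in(C\otimes_\sigma\CC_p)(\CC_p)\mid g_{\ol E}(\iota(z))<\epsilon\}.
\]

\begin{Claim}\label{claim:divisor}
For every integer $m\geq1$ there is an effective divisor $Z$ of degree $m+\gamma$ on $C$ such that, for all $p\in S$ and $\sigma:L\to\CC_p$, at least $m$ points of $Z^\sigma$, counted with multiplicity, lie in $\Omega_\sigma$.
\end{Claim}

\begin{proof}
Let $W=H^0(C,\OO_C((m+\gamma)o))$, and let $w$ be a place of $L$ above $S$. By Claim~\ref{claim:points}, there is $z_w\in C(L)$ with $z_w^\sigma\in\Omega_\sigma$ for one, and hence for every, $\sigma$ inducing $w$. The divisor $(m+\gamma)o-mz_w$ has degree $\gamma$. By Riemann--Roch, some non-zero section $s_w\in W$ therefore vanishes to order at least $m$ at $z_w$.

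By weak approximation in the $L$-vector space $W$, there is a non-zero $s\in W$ that is as close as we wish to $s_w$ in the $w$-adic topology, simultaneously for all these $w$. By (F2), the zero divisor $Z$ of such an $s$ has the required property.
\end{proof}

Write $Z=z_1+\cdots+z_{m+\gamma}$ over a finite extension $L'$ of $L$. For each $p\in S$ and each $\sigma:L'\to\CC_p$, Claim~\ref{claim:divisor} gives $\sum_jg_{\ol E}(\iota(z_j)^\sigma)\leq m\epsilon+\gamma M$. Averaging over $\sigma$ and summing over $p$, we obtain
\[
\inf h_{\ol E}\leq\frac1{m+\gamma}\sum_jh_{\ol E}(\iota(z_j))
\leq\#S\cdot\frac{m\epsilon+\gamma M}{m+\gamma}.
\]
Letting $m\to\infty$ gives $\inf h_{\ol E}\leq\epsilon\,\#S$. Since $S$ does not depend on $\epsilon$, the proposition follows.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Assertion (1) is Proposition~\ref{prop:nonneg}. For (2), we are free to add divisors $\widehat{(\varphi)}$ with $\varphi\in\Rat(X)^\times_\RR$ to $\ol D$, since this does not change $h_{\ol D}$. We do so three times.

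First, by Proposition~\ref{prop:principal}, we may assume that $D$ is vertical. Then $g$ is a continuous function on $X(\CC)$.

Second, for each maximal ideal $P$ of $O_K$, let $\lambda_P$ be the largest real number such that $D-\lambda_P\pi^*(P)$ has non-negative coefficients along all components of $\pi^{-1}(P)$. Almost all $\lambda_P$ are zero. As the class group is finite, $\sum\lambda_P\pi^*(P)$ is the divisor of an element of $K^\times\otimes\RR$. So we may assume that all $\lambda_P$ are zero. Then $D\geq0$, and $\Supp D$ contains no whole fiber.

Third, put $\lambda_\tau=\min_{X_\tau}g$ for $\tau:K\to\CC$, and let $c$ be the mean of these numbers. The vector $(\lambda_\tau-c)_\tau$ has sum zero and is invariant under $\tau\mapsto\bar\tau$. By the classical unit theorem it equals $(\log|\tau(u)|^2)_\tau$ for some $u\in O_K^\times\otimes\RR$. Adding $\widehat{(u)}$ leaves $D$ unchanged and makes every $\lambda_\tau$ equal to $c$.

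Now $\ol E=\ol D-(0,c)$ satisfies the hypotheses of Proposition~\ref{prop:vertical}, and $h_{\ol D}=h_{\ol E}+c/2$. Therefore $\mu=c/2$, and $\ol D=\ol E+(0,2\mu)\geq(0,2\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:height}(1) we have $\mu\geq0$. Theorem~\ref{thm:height}(2) then gives $\varphi\in\Rat(X)^\times_\RR$ with $\ol D+\widehat{(\varphi)}\geq(0,2\mu)\geq0$.
\end{proof}

\end{document}
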